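\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{conjS}{Conjecture S$(r)$}

\numberwithin{equation}{section}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{On infinite sumsets in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

This paper concerns two conjectures on infinite additive patterns in the set $\cP$ of primes.

\begin{conjA}
There is an infinite set $B$ of positive integers such that $b+b'+1$ is prime for all distinct $b,b'\in B$.
\end{conjA}

\begin{conjB}
There are infinite sets $A$ and $B$ of positive integers such that $A+B\subset\cP$.
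\end{conjB}

Granville \cite{Gra} showed in 1990 that both follow from the prime $k$-tuples conjecture. Arbitrarily large finite sets with these properties exist by a theorem of Balog \cite{Bal}. The corresponding problems of Erd\H{o}s for sets of positive density were solved by Moreira, Richter and Robertson \cite{MRR} and by Kra, Moreira, Richter and Robertson \cite{KMRR}.

The closest unconditional result for the primes is due to Tao and Ziegler \cite{TZ}. They found infinite increasing sequences $(a_i)$ and $(c_j)$ with
\beq
\label{eq:1.1}
a_i+c_j\in\cP \quad\text{whenever}\quad i<j.
\eeq
This pattern is one-sided. Each $a_i$ receives infinitely many prime sums, but each $c_j$ receives only finitely many. The difficulty in Conjectures A and B is that every number which has been chosen to fit the earlier terms must in turn fit the later ones.

Both conjectures belong to the following scale of statements, all of which share this difficulty. Here $r$ is a positive integer.

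\begin{conjS}
There is an infinite sequence $b_1<b_2<\cdots$ of positive integers such that
\beq
\label{eq:1.2}
b_i+b_j+1\in\cP \quad\text{whenever}\quad i<j,\quad j-i\equiv1\pmod r.
\eeq
\end{conjS}

Clearly S$(1)$ is Conjecture A. Moreover, S$(2)$ is equivalent to Conjecture~B. In one direction we take $A=\{b_{2i-1}\}$ and $B=\{b_{2i}+1\}$, and in the other we choose terms alternately from $A$ and $B-1$. Each S$(r)$ implies S$(r')$ for every multiple $r'$ of $r$. Each S$(r)$ also implies \eqref{eq:1.1}, with $a_i=b_{ri}$ and $c_j=b_{rj+1}+1$.

To our knowledge, S$(r)$ has not been proved unconditionally for any $r$. We obtain the following.

\begin{thm}
\label{th:1}
Conjecture {\rm S}$(r)$ is true for some $r\le5$. Given any function $F:\mathbb N\to\mathbb N$, one may also require that $b_{i+1}>F(b_i)$ for all $i$.
\end{thm}

The proof does not tell us which $r$ occurs. Since every candidate divides $60$, we still obtain a definite case.

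\begin{thm}
\label{th:2}
Conjecture {\rm S}$(60)$ is true.
\end{thm}

Another immediate consequence of Theorem~\ref{th:1} is an approximation to Conjecture~A which treats all elements alike.

\begin{thm}
\label{th:3}
There is an infinite set $B=\{b_1<b_2<\cdots\}$ of positive integers such that, for every $b\in B$,
\beq
\label{eq:1.3}
\liminf_{J\to\infty}\frac1J\,\#\{j\le J:\ b+b_j+1\in\cP\}\ge\frac15 .
\eeq
\end{thm}

These results fall short of Conjectures A and B, which we do not prove.

Our method turns the problem into one about short cycles in a directed graph. The vertices are limits of patterns of primes, and a cycle of length $r$ yields S$(r)$. The sieve supplies a probability measure for which every vertex has an out-neighbourhood of measure almost $1/4$. A measure exceeding $1/2$ would force a cycle of length two. Regular tournaments show that no smaller constant forces one, so this argument cannot reach Conjecture~B with the present sieve bound.

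We use the weights of Maynard \cite{May} and Tao, in the form given in \cite{Pol}. The second moment argument which produces the constant $1/4$ is due to Banks, Freiberg and Maynard \cite{BFM}. The use of infinitely many blocks of growing size, with a lower bound uniform in the number of blocks, is due to Tao and Ziegler \cite{TZ}. Admissible tuples drawn from a prescribed lacunary sequence of sets appear already in Pintz \cite{Pin}. The counting argument for short cycles goes back to Caccetta and H\"aggkvist \cite{CH}; see also Shen \cite{She}. The additional step here is to build each block from integers which have a prescribed pattern of prime sums with all earlier blocks. This is what produces the directed graph.

\section{Notation and lemmata}
\label{sec:2}

Let $\chi_{\cP}$ be the characteristic function of the primes. Let $V$ be a finite set of positive integers. The \emph{type} of a positive integer $n$ over $V$ is
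\beq
\label{eq:2.1}
T_V(n):=\{b\in V:\ n+b+1\in\cP\}.
\eeq
A system $\beta=(\beta_p)_{p\in\cP}$ of residue classes $\beta_p \bmod p$ will be called \emph{compatible} with $V$ if
\beq
\label{eq:2.2}
p\nmid\beta_p+b+1\qquad(p\in\cP,\ b\in V).
\eeq
If such a system exists, then $\{b+1:b\in V\}$ is an admissible tuple.

Fix $V$ with $|V|\ge3$ and a compatible system $\beta$, and let $x\to\infty$. Put
\beq
\label{eq:2.3}
w=\log\log\log x,\qquad W=\prod_{p\le w}p,\qquad
Y=\frac xW\left(\frac{\varphi(W)}{W}\log x\right)^{-|V|}.
\eeq
We write $\sum^*$ for summation over those $n\in[x,2x]$ which satisfy $n\equiv\beta_p\pmod p$ for all $p\le w$.

For a finite index set $U$ and $0<\rho\le1/4$, let $\cF(U,\rho)$ be the real linear span of the functions
\[
\prod_{b\in U}f_b(t_b),\qquad f_b\in C_c^\infty(0,\infty),\qquad
\sum_{b\in U}\max\operatorname{supp}f_b<\rho .
\]
This space is dense in $L^2$ of the simplex $\{t_b>0,\ \sum t_b<\rho\}$. We denote the $L^2$ norm by $\|\cdot\|$, and integration in the variable $t_b$ by $I_b$. Thus $I_b$ maps $\cF(U,\rho)$ into $\cF(U\setminus\{b\},\rho)$.

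For $U\subset V$ and $f\in\cF(U,1/4)$ define
\beq
\label{eq:2.4}
\Lambda_f(n):=\sum_{\substack{d_b\mid n+b+1\\ (b\in U)}}\ \prod_{b\in U}\mu(d_b)
\int_{\substack{t_b\ge\log d_b/\log x\\ (b\in U)}}f(t)\,dt .
\eeq
If $n\ge x$, $b\in U$ and $n+b+1$ is prime, then only $d_b=1$ contributes. Hence in this case
\beq
\label{eq:2.5}
\Lambda_f(n)=\Lambda_{I_bf}(n).
\eeq

Our only arithmetic input is the following pair of asymptotic formulae. For products of functions of one variable they are Theorems 3.6(i) and 3.5(i) of \cite{Pol}, in the numbering of the arXiv version, the latter being applied with the Bombieri--Vinogradov theorem. The stated form follows by expanding the square.

\begin{lemma}
\label{lem:1}
For fixed $f\in\cF(V,1/4)$ we have
\beq
\label{eq:2.6}
\sideset{}{^*}\sum\Lambda_f(n)^2=\bigl(\|f\|^2+o(1)\bigr)Y .
\eeq
For $b\in V$ and fixed $f\in\cF(V\setminus\{b\},1/4)$ we have
\beq
\label{eq:2.7}
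\sideset{}{^*}\sum\chi_{\cP}(n+b+1)\Lambda_f(n)^2=\bigl(\|f\|^2+o(1)\bigr)Y .
\eeq
\end{lemma}

Next we choose the function to be used on a single block. For a function $f$ of the variables $t_1,\dots,t_k$ put
\beq
\label{eq:2.8}
S_1(f):=\sum_{i}\|I_if\|^2,\qquad S_2(f):=\sum_{i\ne l}\|I_iI_lf\|^2 ,
\eeq
where the second sum is over ordered pairs.

\begin{lemma}
\label{lem:2}
For every $\rho\in(0,1/4]$ there are an integer $k=k(\rho)\ge3$ and a function $f\in\cF(\{1,\dots,k\},\rho)$ such that $\|f\|=1$, $S_1(f)>0$ and
\beq
\label{eq:2.9}
\frac{S_1(f)^2}{S_1(f)+4.004\,S_2(f)}>0.2495 .
\eeq
\end{lemma}

\begin{proof}
Let $\eta=10^{-4}$ and define $L>1$ by $\eta\rho\log L=1000$. Define $c,a>0$ by
\[
c^2=\frac{\eta\rho}{k\log L},\qquad a=c^2\left(1-\frac1L\right),
\]
and take $k\ge3$ so large that $aL\le\rho/2$. Let $g(t)=c/t$ on $[a,aL]$ and $g(t)=0$ elsewhere. Then
\beq
\label{eq:2.10}
\int g^2=1,\qquad k\int t\,g(t)^2\,dt=\eta\rho,\qquad k\left(\int g\right)^2=1000 .
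\eeq
Let $f_0(t)=\prod_{i\le k}g(t_i)$ if $\sum t_i<\rho$, and let $f_0(t)=0$ otherwise. Dropping the restriction on $\sum t_i$, we get
\[
\|f_0\|\le1,\qquad S_1(f_0)\le1000,\qquad S_2(f_0)\le10^6 .
\]

Now regard $t_2,\dots,t_k$ as independent random variables with density $g^2$. By \eqref{eq:2.10} and Markov's inequality, their sum is less than $\rho/2$ with probability at least $1-2\eta$. On this event the restriction $\sum t_i<\rho$ holds for every $t_1\le aL$. Therefore
\[
S_1(f_0)\ge(1-2\eta)\,k\left(\int g\right)^2=999.8 ,
\]
and so
\beq
\label{eq:2.11}
\frac{S_1(f_0)^2}{\|f_0\|^2\bigl(S_1(f_0)+4.004\,S_2(f_0)\bigr)}
\ge\frac{999.8^2}{4\,005\,000}>0.2495 .
\eeq

The operators $I_i$ are bounded on $L^2([0,1]^k)$. Thus the left side of \eqref{eq:2.11} remains above $0.2495$ if we replace $f_0$ by a sufficiently close element of $\cF(\{1,\dots,k\},\rho)$. It is also unchanged by scaling, so we may normalize this element to have norm one.
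\end{proof}

The essential feature of the next lemma is that the size of a block does not depend on the number of blocks.

\begin{lemma}
\label{lem:3}
Let $\rho_1,\dots,\rho_J>0$ satisfy $\sum\rho_j\le10^{-4}$. Let $H_1,\dots,H_J$ be disjoint sets of positive integers with $|H_j|=k(\rho_j)$, let $V$ be their union, and let $\beta$ be compatible with $V$. Then there is a probability measure $\PP$ on the family of subsets of $V$ with the following properties.

{\rm (i)} For every $j$ we have $\PP\{T:T\cap H_j\ne\emptyset\}\ge0.2495$.

{\rm (ii)} If $\PP\{T\}>0$, then for every $z$ there are infinitely many positive integers $n$ such that $T_V(n)=T$ and $n\equiv\beta_p\pmod p$ for all $p\le z$.
\end{lemma}

\begin{proof}
Let $f_j\in\cF(H_j,\rho_j)$ be given by Lemma~\ref{lem:2}, and let $f=\prod_jf_j$. Then $f\in\cF(V,10^{-4})$ and $\|f\|=1$. For large $x$, choose a random integer $n$ in the range of $\sum^*$ with probability proportional to $\Lambda_f(n)^2$. Write $\PP_x$ and $\EE_x$ for the resulting probability and expectation.

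For $b\in H_j$, formulae \eqref{eq:2.5}--\eqref{eq:2.7} give
\beq
\label{eq:2.12}
\PP_x\bigl(b\in T_V(n)\bigr)=\|I_bf\|^2+o(1)=\|I_bf_j\|^2+o(1).
\eeq

Since $1/0.2499<4.004$, we can fix $u\in C_c^\infty(0,0.2499)$ with $\int u=1$ and $\int u^2\le4.004$. For distinct $b,c\in H_j$ put
\[
h:=u(t_c)\cdot I_bI_cf\in\cF(V\setminus\{b\},1/4).
\]
If $n+b+1$ and $n+c+1$ are both prime, then \eqref{eq:2.5} gives $\Lambda_f(n)=\Lambda_{I_bI_cf}(n)=\Lambda_h(n)$. Hence, for all $n\ge x$,
\[
\chi_{\cP}(n+b+1)\chi_{\cP}(n+c+1)\Lambda_f(n)^2\le\chi_{\cP}(n+b+1)\Lambda_h(n)^2 .
\]
By Lemma~\ref{lem:1} it follows that
\beq
\label{eq:2.13}
\PP_x\bigl(b,c\in T_V(n)\bigr)\le\|h\|^2+o(1)\le4.004\,\|I_bI_cf_j\|^2+o(1).
\eeq

Let $Z_j=|T_V(n)\cap H_j|$. Summing \eqref{eq:2.12} and \eqref{eq:2.13}, we find
\[
\EE_xZ_j=S_1(f_j)+o(1),\qquad \EE_xZ_j^2\le S_1(f_j)+4.004\,S_2(f_j)+o(1).
\]
The Cauchy--Schwarz inequality and \eqref{eq:2.9} now show that, for large $x$,
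\beq
\label{eq:2.14}
\PP_x(Z_j\ge1)\ge\frac{(\EE_xZ_j)^2}{\EE_xZ_j^2}>0.2495 .
\eeq

As $V$ is finite, the distribution of $T_V(n)$ under $\PP_x$ converges along some sequence $x\to\infty$. Let $\PP$ be the limit. Then (i) follows from \eqref{eq:2.14}. If $\PP\{T\}>0$, then for arbitrarily large $x$ some $n$ in the range of $\sum^*$ has type $T$. Since $w\to\infty$, this gives (ii).
\end{proof}

Finally we need a fact about directed graphs. Our graphs have no loops and no repeated arcs, but they may contain two opposite arcs.

\begin{lemma}
\label{lem:4}
Let $\delta=0.249$. A directed graph on $M\ge1$ vertices in which every vertex has at least $\delta M$ out-neighbours contains a directed cycle of length at most $5$.
\end{lemma}

\begin{proof}
Take a counterexample with $M$ minimal. For a vertex $v$ and $1\le i\le3$, let $N_i(v)$ be the set of endpoints of the directed walks from $v$ whose length lies between $1$ and $i$. This set does not contain $v$, and $|N_i(v)|\ge|N_1(v)|\ge\delta M>0$.

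Let $i\in\{1,2\}$. By minimality, some vertex of $N_i(v)$ has fewer than $\delta|N_i(v)|$ out-neighbours in $N_i(v)$. Its remaining out-neighbours belong to $N_{i+1}(v)\setminus N_i(v)$. Thus
\[
M-|N_{i+1}(v)|\le(1-\delta)\bigl(M-|N_i(v)|\bigr),
\]
and consequently
\beq
\label{eq:2.15}
|N_i(v)|\ge\bigl(1-(1-\delta)^i\bigr)M\qquad(i=1,2,3).
\eeq

Hence at least $(1-0.751^2)M^2$ ordered pairs $(v,v')$ satisfy $v'\in N_2(v)$, and at least $(1-0.751^3)M^2$ of them satisfy $v\in N_3(v')$. Since $0.751^2+0.751^3<0.99$, some pair satisfies both conditions. This gives a closed directed walk of length at most $5$. Such a walk contains a directed cycle, which is a contradiction.
\end{proof}

\section{Proof of Theorem 1}
\label{sec:3}

We first construct finite sets $\emptyset=V_0\subset V_1\subset\cdots$ of positive integers, integers $1=z_0<z_1<\cdots$ with
\beq
\label{eq:3.1}
z_s\ge|V_s|+1,
\eeq
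and residue classes $\beta_p$. Suppose that $V_{s-1}$, $z_{s-1}$ and the classes $\beta_p$ with $p\le z_{s-1}$ have been chosen. Put $v=|V_{s-1}|$ and
\beq
\label{eq:3.2}
\rho_s=10^{-4}\,2^{-s-v},\qquad z_s=z_{s-1}+2^vk(\rho_s).
\eeq
For each prime $p$ with $z_{s-1}<p\le z_s$ choose $\beta_p$ so that
\beq
\label{eq:3.3}
p\nmid2\beta_p+1,\qquad p\nmid\beta_p+b+1\quad(b\in V_{s-1}).
\eeq
This is possible, because at most $v+1$ classes are excluded and $p>v+1$ by \eqref{eq:3.1}.

Call a set $T\subset V_{s-1}$ \emph{$s$-frequent} if infinitely many positive integers $n$ satisfy
\beq
\label{eq:3.4}
T_{V_{s-1}}(n)=T,\qquad n\equiv\beta_p\pmod p\quad(p\le z_s).
\eeq
At least one set is $s$-frequent, by the Chinese remainder theorem and the pigeonhole principle. For every $s$-frequent $T$ choose a \emph{block} $H(s,T)$ consisting of $k(\rho_s)$ solutions of \eqref{eq:3.4}. We take all of them larger than $b$ and $F(b)$ for every $b\in V_{s-1}$. Blocks belonging to different sets $T$ are disjoint, since their elements have different types.

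Let $V_s$ be the union of $V_{s-1}$ and these blocks. There are at most $2^v$ of them, so \eqref{eq:3.1} holds. This completes the construction. We put $V=\bigcup_sV_s$.

The system $\beta=(\beta_p)$ is compatible with every $V_t$. To see this, let $b\in V_s\setminus V_{s-1}$. If $p\le z_s$, then
\[
\beta_p+b+1\equiv2\beta_p+1\not\equiv0\pmod p
\]
by \eqref{eq:3.4} and \eqref{eq:3.3}. If $p>z_s$, then $\beta_p$ was chosen after $b$, and the second condition in \eqref{eq:3.3} applies.

By \eqref{eq:3.2}, the sum of $\rho_s$ over all blocks $H(s,T)$ is at most $10^{-4}$. We may therefore apply Lemma~\ref{lem:3} to the blocks contained in $V_t$, for each $t\ge1$. Denote the resulting measure by $\PP^{(t)}$.

Let $\Omega=\{0,1\}^V$ be the compact metrizable space of all subsets of $V$. We view each $\PP^{(t)}$ as a measure on $\Omega$, and let $\PP$ be a weak limit of a subsequence. A condition involving only finitely many elements of $V$ defines a set which is both open and closed, so its measure passes to the limit. Thus Lemma~\ref{lem:3}(i) gives
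\beq
\label{eq:3.5}
\PP\{\omega\in\Omega:\ \omega\cap H(s,T)\ne\emptyset\}\ge0.2495
\eeq
for every block. By Lemma~\ref{lem:3}(ii) with $z=z_s$, the set $\omega\cap V_{s-1}$ is $s$-frequent with $\PP^{(t)}$-probability one whenever $t\ge s$. It follows that the closed set
\beq
\label{eq:3.6}
X:=\{\omega\in\Omega:\ \omega\cap V_{s-1}\text{ is $s$-frequent for every }s\ge1\}
\eeq
satisfies $\PP(X)=1$.

Each $\omega\in X$ selects one block at every stage, namely
\[
H_s(\omega):=H(s,\omega\cap V_{s-1}).
\]
By \eqref{eq:3.4} these blocks have the property
\beq
\label{eq:3.7}
n+b+1\in\cP\qquad\text{for all }\ n\in H_s(\omega),\ \ b\in\omega\cap V_{s-1}.
\eeq
For $\omega,\omega'\in X$ we write $\omega\to\omega'$ if
\beq
\label{eq:3.8}
\omega'\cap H_s(\omega)\ne\emptyset\quad\text{for infinitely many }s.
\eeq
For fixed $s$, the condition in \eqref{eq:3.8} depends on finitely many coordinates of $\omega$ and $\omega'$. Hence the relation $\to$ is a Borel subset of $X\times X$. The probability that infinitely many events of a sequence occur is at least the upper limit of their probabilities. So \eqref{eq:3.5} yields
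\beq
\label{eq:3.9}
\PP\{\omega'\in X:\ \omega\to\omega'\}\ge0.2495\qquad\text{for every }\omega\in X.
\eeq

Choose $\xi_1,\dots,\xi_M\in X$ independently with distribution $\PP$. Form the directed graph on $\{1,\dots,M\}$ which has an arc from $i$ to $l\ne i$ when $\xi_i\to\xi_l$. Given $\xi_i$, the out-degree of $i$ is binomially distributed, with $M-1$ trials and success probability at least $0.2495$. By Hoeffding's inequality, the probability that some vertex has out-degree less than $0.249M$ is $O(Me^{-c_0M})$, where $c_0>0$ is absolute.

For large $M$, some outcome therefore satisfies the hypothesis of Lemma~\ref{lem:4}. We obtain $r\le5$ and points $\omega_1,\dots,\omega_r\in X$, not necessarily distinct, such that
\beq
\label{eq:3.10}
\omega_1\to\omega_2\to\dots\to\omega_r\to\omega_1 .
\eeq

Extend the sequence $(\omega_i)$ to all $i\ge1$ with period $r$. By \eqref{eq:3.8} and \eqref{eq:3.10} we can choose successively $s_1<s_2<\cdots$ and
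\beq
\label{eq:3.11}
b_i\in\omega_{i+1}\cap H_{s_i}(\omega_i)\qquad(i=1,2,\dots).
\eeq
Since $b_i\in V_{s_i}\subset V_{s_{i+1}-1}$, our choice of the blocks ensures that $b_{i+1}>\max(b_i,F(b_i))$.

Now let $i<j$ and $j-i\equiv1\pmod r$. Then $\omega_j=\omega_{i+1}$, so \eqref{eq:3.11} gives
\[
b_i\in\omega_j\cap V_{s_j-1},\qquad b_j\in H_{s_j}(\omega_j).
\]
By \eqref{eq:3.7}, the number $b_i+b_j+1$ is prime. Hence \eqref{eq:1.2} holds, and Theorem~\ref{th:1} follows. \qed

\end{document}
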